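\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Coro}[Theo]{Corollary}
\newtheorem{Lemm}[Theo]{Lemma}
\newtheorem{Rema}[Theo]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[The maximal inequality for Riesz means]{A short proof of the maximal inequality for Riesz means on Dirichlet groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant and Schoolmann proved that on every $\lambda$-Dirichlet group $G$ the maximal operator of the first Riesz means of order $k>0$ maps $H_1^\lambda(G)$ to $L_{1,\infty}(G)$, and $H_p^\lambda(G)$ to $L_p(G)$ for $1<p\le\infty$. We give a short proof which uses no maximal theorem, covering lemma, transference or interpolation. It rests on Jensen's inequality and a telescoping sum, treats all exponents at once, and shows that the operator even maps $H_1^\lambda(G)$ to $L_1(G)$.
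\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\lambda$ be a frequency and $G$ a $\lambda$-Dirichlet group. The Fourier series of a function in the Hardy space $H_1^\lambda(G)$ may diverge almost everywhere. Defant and Schoolmann \cite{DS} showed that its first Riesz means of any positive order nevertheless converge almost everywhere. This applies, for example, to the logarithmic means of functions in $H_1(\T^\infty)$.

\medskip

Their main theorem, from which this follows, is a maximal inequality \cite[Theorem 2.1]{DS}. The purpose of this note is to prove that inequality, in a stronger form, by one computation on the group. Apart from routine facts of integration theory we use only Fourier inversion on $\R$ and Jensen's formula in the disc.

\medskip

The rest of the introduction fixes the notation and describes earlier work. The results are stated in Section \ref{results} and proved in Section \ref{proofs}. References to \cite{DS} follow the numbering of the arXiv version.

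\subsection{Hardy spaces on Dirichlet groups}
We use the setting of \cite{DS1}. A frequency is a sequence $\lambda=(\lambda_n)$ with $0\le\lambda_1<\lambda_2<\dots$ and $\lambda_n\to\infty$. A $\lambda$-Dirichlet group $(G,\beta)$ consists of a compact abelian group $G$ and a continuous homomorphism $\beta\colon\R\to G$ with dense range, such that for every $n$ some character $h_{\lambda_n}$ of $G$ satisfies
\[
h_{\lambda_n}(\beta(t))=e^{-i\lambda_nt},\qquad t\in\R.
\]
We write $m$ for the normalized Haar measure. The space $H_p^\lambda(G)$, $1\le p\le\infty$, consists of those $f\in L_p(G)$ whose Fourier coefficients vanish off $\{h_{\lambda_n}\}$.

\medskip

By a polynomial we mean a finite linear combination of the $h_{\lambda_n}$. Polynomials are dense in $H_p^\lambda(G)$ for $p<\infty$. Indeed, by the Stone--Weierstrass theorem and the usual approximate identities, every $f\in L_p(G)$ is a limit of its convolutions with finite linear combinations of characters, and for $f\in H_p^\lambda(G)$ these convolutions are polynomials.

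\subsection{Convolution along the flow}
For an even function $K\in L_1(\R)$ and a bounded Borel function $g$ on $G$ put
\[
(K*g)(\omega):=\int_\R g(\omega\beta(t))K(t)\,dt,\qquad\omega\in G.
\]
This is again a bounded Borel function. Fubini's theorem gives $K*(K'*g)=(K*K')*g$, and since $m$ is invariant and $K$ is even,
\begin{equation}\label{symmetry}
\int_G g_1\,(K*g_2)\,dm=\int_G (K*g_1)\,g_2\,dm .
\end{equation}
The Poisson kernels $P_u(t)=\frac1\pi\frac{u}{u^2+t^2}$, $u>0$, are even probability densities with $P_u*P_v=P_{u+v}$ and $P_u*h_{\lambda_n}=e^{-u\lambda_n}h_{\lambda_n}$.

\subsection{Riesz means}
Let $k>0$ and $f\in H_1^\lambda(G)$. Following Hardy and Riesz \cite{HR}, the first Riesz means of $f$ and their maximal function are
\[
R_x^{\lambda,k}(f):=\sum_{\lambda_n<x}\widehat f(h_{\lambda_n})\Big(1-\frac{\lambda_n}{x}\Big)^kh_{\lambda_n},
\qquad
R_{\max}^{\lambda,k}(f):=\sup_{x>0}\big|R_x^{\lambda,k}(f)\big|.
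\]
The vertical limits of the Dirichlet series associated with $f$ are the formal series
\[
D^\omega(s):=\sum_n\widehat f(h_{\lambda_n})h_{\lambda_n}(\omega)e^{-\lambda_ns},\qquad\omega\in G,
\]
and their means $R_x^{\lambda,k}(D^\omega)(s)$ are formed with the same factors. If $f$ is a polynomial, then $D^\omega$ is entire and bounded on $[Re\ge0]$, and for $u>0$, $t\in\R$
\begin{equation}\label{bridge}
D^\omega(it)=f(\omega\beta(t)),\qquad D^\omega(u+it)=(P_u*f)(\omega\beta(t)).
\end{equation}

\subsection{Earlier work}\label{earlier}
The proof in \cite{DS} dominates $R_{\max}^{\lambda,k}(f)$ by a Hardy--Littlewood maximal function along the orbits $t\mapsto\omega\beta(t)$. This takes an integral representation, kernel estimates, the theorem on radially decreasing majorants, and a separate reduction for $k>1$. The maximal function is then shown to be of weak type by Vitali's covering lemma and an averaging over $G$. Marcinkiewicz interpolation gives the case $1<p<\infty$.

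\medskip

The shortest argument known to us so far is a streamlined version of this one. One writes $R_x^{\lambda,k}$ as convolution with a dilate of a kernel of size $O((1+|t|)^{-1-k})$. Such a kernel is found in \cite[p.~72]{Helson}, and Debrouwere and Tranoy \cite[Section 4]{DT} use it for a short proof of a related inequality in the supremum norm. One then observes that the maximal function of \cite{DS} is the ergodic maximal function of the flow, and appeals to Wiener's theorem \cite{Wiener} or to Calder\'on's transference principle \cite{Calderon}. In this version the majorant theorem, the weak-type inequality and the passage to $L_p$ are all still needed, whether they are proved or quoted.

\medskip

We avoid these three steps by using that $\log|D^\omega|$ is subharmonic. The ingredients have the following origins. Lemma \ref{perron} is Perron's formula for Riesz means \cite{HR}, taken on the line $[Re=1/x]$ as in \cite{DS} and \cite{BK}. Subharmonicity has been used for maximal inequalities in $H_1$ since Hardy and Littlewood \cite{HL}. The weights $e^{-w_j}$ in Section \ref{mainproof}, with their ordering by distance to the boundary and their telescoping sum, are adapted from Jones's explicit solution of the $\bar\partial$-equation with Carleson measure data \cite{Jones}. Our argument may be read as a dual form of his, carried out on $G$.

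\section{\bf Results}\label{results}
Throughout, $\lambda$ is a frequency, $(G,\beta)$ is a $\lambda$-Dirichlet group, $k>0$, and
\[
\kappa:=\min\{k,1\},\qquad c_k:=\Gamma(k+1)\Big(1+\frac1\kappa\Big).
\]

\subsection{The maximal inequality}

\begin{Theo}\label{main}
For all $1\le p\le\infty$ and $f\in H_p^\lambda(G)$,
\[
\big\|R_{\max}^{\lambda,k}(f)\big\|_p\le e^{10/p}\,c_k\,\|f\|_p .
\]
In particular, the sublinear operator $R_{\max}^{\lambda,k}$ is bounded from $H_1^\lambda(G)$ to $L_{1,\infty}(G)$, and from $H_p^\lambda(G)$ to $L_p(G)$ for $1<p\le\infty$.
\end{Theo}

The second sentence is \cite[Theorem 2.1]{DS}, and it follows from the first by Chebyshev's inequality. For $0<k\le1$ we have $c_k\le2/k$, which is the order of growth obtained in \cite[Proposition 3.2]{DS}. Applied to the Poisson translates of $f$, the theorem also gives \cite[Theorem 2.5]{DS}, with a constant that does not depend on the translation.

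\begin{Rema}\rm
It is remarked in \cite{DS}, before Theorem 2.5, that $R_{\max}^{\lambda,k}(f)$ need not be integrable for $f\in H_1^\lambda(G)$. Theorem \ref{main} corrects this. On the circle such a failure occurs for the Fej\'er means of functions in $L_1(\T)$, but the bound from $H_1(\T)$ to $L_1(\T)$ is classical; see \cite{Zygmund} and the survey \cite{Weisz}. We have not seen the strong type at $p=1$ stated for Dirichlet groups, though it is to be expected from the theory of ergodic Hardy spaces \cite{CW}. Our method needs analyticity, so it does not reprove the results of \cite{DS} on arbitrary functions in $L_1(G)$, such as their Theorem 2.10.
\end{Rema}

\subsection{Pointwise and norm approximation}
Since the maximal function is integrable, the convergence results \cite[Corollaries 2.2 and 2.6, Theorem 2.13]{DS} follow with little effort.

\begin{Coro}\label{convergence}
Let $f\in H_1^\lambda(G)$. Then $R_x^{\lambda,k}(f)\to f$ as $x\to\infty$, almost everywhere and in $L_1(G)$. Moreover, almost every $\omega\in G$ has the following two properties:
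\begin{itemize}
\item[(1)] $\lim_{x\to\infty}R_x^{\lambda,k}(D^\omega)(it)=f(\omega\beta(t))$ for almost all $t\in\R$;
\item[(2)] $\lim_{x\to\infty}R_x^{\lambda,k}(D^\omega)(u+it)=\int_\R f(\omega\beta(\tau))P_u(t-\tau)\,d\tau$ for all $u>0$ and all $t\in\R$.
\end{itemize}
\end{Coro}

\section{\bf Proofs}\label{proofs}
We deduce Theorem \ref{main} from three lemmas in Section \ref{mainproof}, prove the lemmas in Section \ref{lemmaproofs}, and prove the corollary in Section \ref{coroproof}. We abbreviate $R_x=R_x^{\lambda,k}$ and $R_{\max}=R_{\max}^{\lambda,k}$.

\subsection{Proof of Theorem \ref{main}}\label{mainproof}
For $u>0$ consider the even probability density
\[
Q_u(t):=\frac1I\,\frac{u^\kappa}{(u^2+t^2)^{(1+\kappa)/2}},
\qquad\text{where}\quad
I:=\int_\R\frac{dt}{(1+t^2)^{(1+\kappa)/2}}\le2+\frac2\kappa .
\]
The inequalities in the following lemmas hold at every point.

\begin{Lemm}\label{perron}
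If $f$ is a polynomial and $u>0$, then
\[
|R_{1/u}(f)|\le c_k\,Q_u*|P_u*f| .
\]
\end{Lemm}

\begin{Lemm}\label{jensen}
If $f$ is a polynomial, $w$ is a bounded real Borel function on $G$, and $u,p>0$, then
\[
|P_u*f|^p\le e^{P_u*w}\cdot P_u*\big(|f|^pe^{-w}\big).
\]
\end{Lemm}

\begin{Lemm}\label{kernel}
If $0<v\le u$, then on $\R$
\[
P_u*P_v*Q_v\le\Psi_u:=6P_u+4P_u*Q_u .
\]
\end{Lemm}

Lemma \ref{jensen} is the only point where analyticity is essential. It allows us to damp $|f|^p$ by a factor $e^{-w}$, at a cost which depends only on an average of $w$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\le p<\infty$, let $f$ be a polynomial, and fix $0<u_1<\dots<u_N$. Partition $G$ into Borel sets $E_1,\dots,E_N$ such that on $E_j$ the maximum $\max_l|R_{1/u_l}(f)|$ is attained at $l=j$. Define
\[
b_j:=P_{u_j}*Q_{u_j}*\chi_{E_j}\ge0,\qquad w_0:=0,\qquad w_j:=b_1+\dots+b_j .
\]
The $E_l$ are disjoint and $\Psi_u$ has integral $10$, so Lemma \ref{kernel} gives
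\begin{equation}\label{cost}
P_{u_j}*w_j\le\Psi_{u_j}*\big(\chi_{E_1}+\dots+\chi_{E_j}\big)\le10 .
\end{equation}
Since $b\le e^b-1$, we also have
\begin{equation}\label{telescope}
\sum_{j=1}^Nb_je^{-w_j}\le\sum_{j=1}^N\big(e^{-w_{j-1}}-e^{-w_j}\big)\le1 .
\end{equation}
By Lemma \ref{perron} and H\"older's inequality, and then by Lemma \ref{jensen} and \eqref{cost},
\[
|R_{1/u_j}(f)|^p\le c_k^p\,Q_{u_j}*|P_{u_j}*f|^p\le e^{10}c_k^p\,Q_{u_j}*P_{u_j}*\big(|f|^pe^{-w_j}\big).
\]
Integrate this over $E_j$, move the two kernels onto $\chi_{E_j}$ by \eqref{symmetry}, and sum over $j$. With \eqref{telescope} we obtain
\begin{equation}\label{finite}
\int_G\max_j|R_{1/u_j}(f)|^p\,dm\le e^{10}c_k^p\int_G|f|^p\sum_{j=1}^Nb_je^{-w_j}\,dm\le e^{10}c_k^p\,\|f\|_p^p .
\end{equation}

It remains to pass to limits. Each $R_x$ is a bounded operator of finite rank on $H_p^\lambda(G)$, so by density the inequality between the outer terms of \eqref{finite} holds for all $f\in H_p^\lambda(G)$. As $k>0$, the function $x\mapsto R_x(f)(\omega)$ is continuous, and so $R_{\max}(f)$ is a supremum over rational $x$. Monotone convergence now proves the theorem for $p<\infty$. For $f\in H_\infty^\lambda(G)$ let $p\to\infty$.
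\end{proof}

\subsection{Proof of Lemmas \ref{perron}, \ref{jensen} and \ref{kernel}}\label{lemmaproofs}

\begin{proof}[Proof of Lemma \ref{perron}]
Write $y_+=\max\{y,0\}$. The continuous integrable function $y_+^ke^{-y}$ has the integrable Fourier transform $\Gamma(k+1)(1+it)^{-1-k}$. Hence
\[
y_+^k=\frac{\Gamma(k+1)}{2\pi}\int_\R\frac{e^{y(1+it)}}{(1+it)^{1+k}}\,dt,\qquad y\in\R .
\]
Take $y=1-u\lambda_n$, multiply by $\widehat f(h_{\lambda_n})h_{\lambda_n}(\omega)$, and sum over $n$ to get
\[
R_{1/u}(f)(\omega)=\frac{\Gamma(k+1)}{2\pi}\int_\R D^\omega(u+iut)\,\frac{e^{1+it}}{(1+it)^{1+k}}\,dt .
\]
Now take absolute values, use \eqref{bridge} and $|1+it|^{-1-k}\le I\,Q_1(t)$, and substitute $\tau=ut$. This gives the claim with the constant $\frac{e}{2\pi}\Gamma(k+1)I\le c_k$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{jensen}]
Fix $\omega$. We may assume that $D^\omega(u)=(P_u*f)(\omega)\neq0$. By \eqref{bridge}, the classical Poisson--Jensen inequality for $D^\omega$ reads
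\[
\log|(P_u*f)(\omega)|\le\int_\R\log|f(\omega\beta(t))|\,P_u(t)\,dt .
\]
(Apply Jensen's formula on $|z|=r$ to the bounded function $D^\omega\big(u\frac{1+z}{1-z}\big)$, let $r\uparrow1$ by Fatou's lemma, and substitute $t=u\cot\frac\theta2$.) Multiply by $p$ and subtract $(P_u*w)(\omega)$. By the concavity of the logarithm,
\begin{align*}
\log|(P_u*f)(\omega)|^p-(P_u*w)(\omega)
&\le\int_\R\log\big(|f|^pe^{-w}\big)(\omega\beta(t))\,P_u(t)\,dt\\
&\le\log\Big(P_u*\big(|f|^pe^{-w}\big)(\omega)\Big).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{kernel}]
If $|s|\le u$, then $u^2+t^2\le3(u^2+(t-s)^2)$, and so $P_u(t-s)\le3P_u(t)$. If $|s|>u$, then $u^2+s^2\le2(v^2+s^2)$, and so $Q_v(s)\le2Q_u(s)$, because $v\le u$ and $\kappa\le1$. Splitting $\int_\R P_u(t-s)Q_v(s)\,ds$ at $|s|=u$ therefore gives
\[
P_u*Q_v\le3P_u+2P_u*Q_u .
\]
The claim follows, since $P_u*P_v=P_{u+v}\le2P_u$.
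\end{proof}

\subsection{Proof of Corollary \ref{convergence}}\label{coroproof}
For a polynomial $g$ we have $R_x(g)\to g$ everywhere, and hence
\[
\limsup_{x\to\infty}|R_x(f)-f|\le R_{\max}(f-g)+|f-g| .
\]
By Theorem \ref{main} and density, the $L_1$-norm of the right side can be made arbitrarily small. So $R_x(f)\to f$ outside a Borel null set $Z$, and by dominated convergence also in $L_1(G)$.

\medskip

By Fubini's theorem and the invariance of $m$, almost every $\omega$ satisfies
\[
\int_\R\chi_Z(\omega\beta(\tau))P_1(\tau)\,d\tau=0
\quad\text{and}\quad
\int_\R R_{\max}(f)(\omega\beta(\tau))P_1(\tau)\,d\tau<\infty .
\]
Fix such an $\omega$. Applying \eqref{bridge} to the polynomial $R_x(f)$, we get
\begin{align*}
R_x(D^\omega)(it)&=R_x(f)(\omega\beta(t)),\\
R_x(D^\omega)(u+it)&=\int_\R R_x(f)(\omega\beta(\tau))P_u(t-\tau)\,d\tau .
\end{align*}
The first identity gives (1). The second gives (2) by dominated convergence, since $P_u(t-\tau)/P_1(\tau)$ is bounded in $\tau$ for fixed $u$ and $t$. \qed

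\end{document}
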